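# Vassiliev invariants induced by surgery: a short proof by handle slides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenwood and Lin proved that an invariant of homology 3-spheres of order ≤ k, with k ≥ 4, induces a knot invariant of order ≤ k−2. We give a short self-contained proof, uniform in k. Handle slides show that the top difference of the invariant is a quadratic form in the knot. Turning over a crossing circle then shows that this form is zero. The same quadratic form gives their second theorem, that there is no invariant of order 5, and Habegger's sharp bound.

## 1. Results and earlier work

A framed link L in an oriented integral homology 3-sphere M is *admissible* if its linking numbers are 0 and its framings are ±1. Write |L| for its number of components and M_L for the result of surgery. For a complex-valued invariant λ of homology spheres, put

$$\lambda(M,L)=\sum_{L'\subset L}(-1)^{|L'|}\lambda(M_{L'}),\qquad \langle L\rangle=\lambda(S^3,L).$$

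Following Ohtsuki [O], we write $\lambda\in\mathcal O_k$ if $\lambda(M,L)=0$ for all M and all admissible L with |L| > k. The *induced knot invariant* is $v_\lambda(K)=\lambda(S^3_K)$, where K has framing +1. A knot invariant has *order ≤ d* if its alternating sum over the resolutions of any singular knot with d+1 double points is zero.

**Theorem 1.** If $\lambda\in\mathcal O_k$ and k ≥ 4, then $v_\lambda$ has order ≤ k−2.

**Theorem 2.** If k is not divisible by 3, then $\mathcal O_k=\mathcal O_{k-1}$. In particular, $\mathcal O_5=\mathcal O_4$.

**Theorem 3.** If $\lambda\in\mathcal O_k$, then $v_\lambda$ has order $\le 2\lfloor k/3\rfloor$.

**Earlier work.** Garoufalidis [G1] proved the bound k−1 and the equality $\mathcal O_4=\mathcal O_3$. Theorem 1 and the case k = 5 of Theorem 2 are the results of Greenwood and Lin [GrL]. Theorem 2 in general is due to Garoufalidis and Levine [GL2]. Theorem 3, the best possible bound, is due to Habegger [H], whose preprint I know only through [GL4] and [Lin]. Garoufalidis and Levine [GL4] gave a second proof of it by the methods of [GL2]. Le [Le] deduced it from the universality of the LMO invariant.

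The elementary proofs in [GrL] and [GL2] start from Levine's theory of surgery equivalence [Lev]. They derive a relation among twisted bands, using pictures or pure braids. They then expand links as combinations of uni-trivalent graphs and eliminate graphs. In [GrL], the cases k = 4 and k = 5 also need separate computations.

**What is new.** The statements are known, and the contribution is the proof. One sum rule, formula (4) below, replaces surgery equivalence, the band relation and the change-of-framing lemma. A sign symmetry replaces the graphs and the special cases.

Theorem 1 is proved in §§2–4. The only facts about surgery that it uses are that blowing down an unknot and sliding a handle preserve the surgered manifold [GS, Ch. 5]. Theorems 2 and 3 are proved in §§5–6, using also the classical properties of triple linking numbers and surgery presentations. No result about finite type invariants is assumed.

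**Borrowed ideas.** The relations summarized in our Proposition occur in other forms in [O], [GrL] and [GL2, §3.2]. Garoufalidis [G2] explained the main one by the lantern identity. Cancelling pairs of slides, and the realization of Wall's isometries [W] by slides, appear in Habiro's refined Kirby calculus [Hab]. The sign symmetry is a form of the familiar antisymmetry relation. The comparison of links in §5 is modelled on Levine's classification, and the use of a trivial sublink in §6 follows [GL4].

## 2. Three formulas

If an admissible link $L\subset S^3$ has a split unknotted component, the terms of ⟨L⟩ cancel in pairs, so

$$\langle L\rangle=0.\tag{1}$$

If $C\cup J\subset S^3$ is admissible, then

$$\lambda(S^3_J,C)=\sum_{J'\subset J}(-1)^{|J'|}\langle C\cup J'\rangle.\tag{2}$$

Indeed, for $C'\subset C$ and $J''\subset J$, the coefficient of $\lambda(S^3_{C'\cup J''})$ on the right is $(-1)^{|C'|}\sum_{J''\subset J'\subset J}(-1)^{|J'|-|J''|}$. This is zero unless $J''=J$.

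Finally, let K be a +1-framed resolution of a singular knot with n ≥ 1 double points. Around each of the n crossings put a small unknot having linking number 0 with K. Frame it by ±1 so that blowing it down changes the crossing. These *crossing circles* form an unlink T, and blowing them down does not alter the framing of K. In ⟨T∪K⟩, the sublinks omitting K all give $S^3$, and their terms cancel. The other sublinks give the +1-surgeries on the $2^n$ resolutions. Hence

$$\text{the alternating sum of } v_\lambda \text{ over the resolutions is } \pm\langle T\cup K\rangle.\tag{3}$$

## 3. The quadratic form

For an oriented link $C\subset S^3$, put

$$G=\pi_1(S^3\setminus C),\qquad G_2=[G,G],\qquad G_3=[G,G_2],\qquad A(C)=G_2/G_3.$$

We write the abelian group A(C) additively. The commutator induces an alternating bi-additive map $G/G_2\times G/G_2\to A(C)$. So A(C) is generated by the commutators of meridians $e_{ij}=[x_i,x_j]$, i < j.

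An oriented knot K having linking number 0 with each component of C represents an element of $G_2$, up to conjugation in G. It therefore has a well-defined class $[K]\in A(C)$.

A *quadratic form* is a function q(a) = B(a,a), where B is symmetric, bi-additive and complex-valued.

**Proposition.** Let $C\subset S^3$ be admissible. Suppose that ⟨C∪J⟩ = 0 whenever C∪J is admissible and |J| ≥ 2. Then there is a quadratic form q on A(C) such that

$$\langle C\cup K\rangle=\varepsilon\, q([K])$$

for every knot K of framing ε with C∪K admissible.

*Proof.* Let C∪J be admissible, and let $J_i$ be the components of J. By the hypothesis, (2) becomes

$$\sum_i\langle C\cup J_i\rangle=\langle C\rangle-\lambda(S^3_J,C).\tag{4}$$

The right side depends only on the manifolds $S^3_{C'\cup J}$, for $C'\subset C$. So **the sum on the left is unchanged by handle slides and blow-downs of J performed in $S^3\setminus C$**, provided the final link is admissible. The intermediate links need not be admissible.

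We apply this three times. Note that any list of elements of $G_2$, with any framings ±1, is represented by a link J with C∪J admissible. To get J, choose disjoint representative knots and remove their mutual linking numbers by crossing changes.

*Step 1: only the homotopy class of K matters.* Let K′ be obtained from K by a crossing change in a ball disjoint from C. Let U be the crossing circle. Blowing down U gives

$$\langle C\cup K\rangle+\langle C\cup U\rangle=\langle C\cup K'\rangle,$$

and ⟨C∪U⟩ = 0 by (1). Homotopic knots in $S^3\setminus C$ differ by isotopies and such crossing changes. So we may write $\langle C\cup K\rangle=f_\varepsilon(g)$, where K represents $g\in G_2$.

*Step 2: only [K] matters.* Let $g,c\in G_2$ and $x\in G$. Choose $J=J_1\cup J_2$ representing (g,c), with framings (ε,+1). Sliding $J_1$ over $\pm J_2$ multiplies g by a conjugate of $c^{\pm1}$. Every conjugate can be obtained, since the band can follow any homotopy class of paths in $S^3\setminus C$.

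Slide $J_1$ over $J_2$ and then over $-J_2$, so that it represents $g\cdot xcx^{-1}\cdot c^{-1}$. The second slide restores the linking matrix, and $J_2$ has not moved. Thus $f_\varepsilon(g[x,c])=f_\varepsilon(g)$.

The elements [x,c] generate $G_3$, so $f_\varepsilon$ is a function on A(C). We have $f_\varepsilon(0)=0$ by (1). Also $f_\varepsilon(-a)=f_\varepsilon(a)$, because surgery ignores the orientation of K.

*Step 3: the dependence is quadratic.* The matrices

$$D=\begin{pmatrix}-1&0&0&0\\0&1&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad P=\begin{pmatrix}2&1&1&1\\1&0&1&1\\1&1&0&1\\1&1&1&0\end{pmatrix}$$

satisfy $PDP^{\mathsf T}=D$. In particular det P = ±1, so P is a product of elementary integer row operations.

Given $a,b,c\in A(C)$, choose a four-component link J with linking matrix D and classes (0,a,b,c). Perform these row operations on J by handle slides and reversals of orientation. Classes add under band sum. So the new link has linking matrix $PDP^{\mathsf T}=D$ and classes (a+b+c, b+c, a+c, a+b). Writing $q=f_+$, we obtain

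$$q(a)+q(b)+q(c)=f_-(a+b+c)+q(b+c)+q(a+c)+q(a+b).$$

Setting b = c = 0 gives $f_-=-q$. The identity now says exactly that

$$B(a,b)=\tfrac12\bigl(q(a+b)-q(a)-q(b)\bigr)$$

is bi-additive. Finally, B(a,a) = −B(a,−a) = q(a). ∎

## 4. Proof of Theorem 1

Let T be a ±1-framed unlink with k−1 ≥ 3 components. Since $\lambda\in\mathcal O_k$, the Proposition applies to C = T. By (3), it suffices to show that the form B vanishes on all pairs of generators of A(T). Place the components of T as round circles in disjoint balls.

*Equal generators.* The class $e_{ij}$ is represented by a knot lying in a ball that contains $T_i\cup T_j$ and misses the rest of T. There is a third component of T, and it is then split. So $B(e_{ij},e_{ij})=0$ by (1).

*Distinct generators.* Let $h_i$ be a diffeomorphism of $S^3$, supported in the ball around $T_i$, that rotates $T_i$ through 180° about a diameter. It preserves the orientation of $S^3$ and the unoriented framed link T. Hence it preserves q, and therefore B.

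On $H_1(S^3\setminus T)$, the map $h_i$ negates $x_i$ and fixes the other meridians. So it negates the generators of A(T) that carry the index i, and fixes the others. Given distinct generators e and e′, choose an index i carried by e but not by e′. Then B(e,e′) = B(−e,e′), so B(e,e′) = 0. ∎

## 5. Proof of Theorem 2

We use the following classical description of Milnor's triple linking numbers [M]. Let $L\subset S^3$ be an ordered, oriented link whose linking numbers vanish. Then $A(L\setminus L_i)$ is free abelian on the $e_{jl}$ with j < l and j,l ≠ i, and

$$[L_i]=\sum_{j<l}\mu_{ijl}(L)\,e_{jl}.\tag{5}$$

The integer $\mu_{ijl}(L)$ depends only on $L_i\cup L_j\cup L_l$, and is skew-symmetric in its three indices.

Theorem 2 needs only the case T = ∅ of the next lemma. The general case has the same proof and is used in §6.

**Lemma.** Let T be an ordered, oriented, ±1-framed unlink with n ≥ 0 components, and let m > n. Suppose that ⟨L⟩ = 0 for all admissible L ⊃ T with |L| > m. Consider the oriented admissible links $L=T\cup L_{n+1}\cup\dots\cup L_m$ with a fixed list of framings. On these links,

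$$\langle L\rangle=F(\mu(L))$$

for a polynomial F in the variables $\mu_{ijl}$ with i < j < l and l > n. In each monomial of F, each index p > n occurs exactly twice. All integer values of the variables are realized by such links.

*Proof.* For the last assertion, add the components one at a time, choosing the class of $L_l$ in $A(L_1\cup\dots\cup L_{l-1})$ according to (5).

Call it a *move* to replace a component $L_p$, p > n, by a knot with the same framing and the same class in $A(L\setminus L_p)$. A move preserves μ(L) by (5), and preserves ⟨L⟩ by the Proposition.

We claim that two links L and L′ with μ(L) = μ(L′) are related by moves and isotopies. Suppose inductively that their first p−1 components form the same link S, where p > n. By (5), $L_p$ and $L'_p$ have the same class in A(S). The surjection

$$\pi_1\bigl(S^3\setminus(L\setminus L_p)\bigr)\to\pi_1(S^3\setminus S)$$

maps $G_3$ onto $G_3$. So after one move, $L_p$ is homotopic to $L'_p$ in $S^3\setminus S$.

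Realize this homotopy by ambient isotopies fixing S and by crossing changes of $L_p$ with itself. The isotopies carry the later components along. Each crossing change takes place near an arc, which by general position misses the later components, so it is a move. We reach $L_p=L'_p$, and the claim follows by induction. Thus ⟨L⟩ is a function F of μ(L).

Fix p > n and the values of the variables not carrying p. Realize these values by one link $C=L\setminus L_p$. The variables carrying p are, up to sign, the coordinates of $[L_p]\in A(C)$. By the Proposition, F is a quadratic form in them.

Every variable carries some index p > n. So F is a polynomial of degree ≤ 2 in each variable separately, and hence is a polynomial, by Lagrange interpolation. Since F is homogeneous of degree 2 in the variables carrying p, this index occurs exactly twice in each monomial. ∎

*Proof of Theorem 2.* Let $\lambda\in\mathcal O_k$, and apply the Lemma with T = ∅ and m = k. Counting the indices in a monomial of degree d gives 3d = 2k. If k is not divisible by 3, then F = 0. Thus ⟨L⟩ = 0 for all admissible $L\subset S^3$ with |L| ≥ k.

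It remains to make the standard passage from $S^3$ to an admissible k-component link L in any homology sphere M. By the Lickorish–Wallace theorem, $M=S^3_J$ for some framed link J. Add split unknots with framings +1 and −1. The linking matrix is then unimodular, odd and indefinite, hence diagonalizable over ℤ [GS, §1.2]. So handle slides make J admissible.

Isotope L into $S^3\setminus J$. Slide its components over those of J, which is an isotopy in M, until all their linking numbers with J vanish. The framings and linking numbers of L are now the same in $S^3$ as in M, so L∪J is admissible. By (2), λ(M,L) = 0. ∎

## 6. Proof of Theorem 3

By Theorem 2 we may assume that 3 divides k. Suppose that the alternating sum of $v_\lambda$ is nonzero for some singular knot with n ≥ 1 double points. We must show that n ≤ 2k/3.

By (3), there is an n-component unlink T properly contained in an admissible link L with ⟨L⟩ ≠ 0. Choose L ⊃ T with ⟨L⟩ ≠ 0 and m = |L| as large as possible. Then n < m ≤ k, and the Lemma gives a polynomial F ≠ 0. For an index i ≤ n, we repeat the two observations of §4.

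- If all variables carrying i are zero, the values can be realized with $T_i$ split. To do so, realize the other variables without $T_i$, isotope the added components off the ball around $T_i$, and put $T_i$ back. By (1), F vanishes at such values. So i occurs in every monomial.
- Applying $h_i$ and then restoring the orientation of $T_i$ preserves ⟨L⟩. It negates exactly the variables carrying i. So i occurs an even number of times in every monomial.

In any monomial of F, the indices ≤ n therefore occur at least 2n times in total. The indices > n occur exactly 2(m−n) times. Each variable carries at least one index > n and at most two indices ≤ n. Hence 2n ≤ 4(m−n), which gives n ≤ 2m/3 ≤ 2k/3. ∎
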